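\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks

\begin{document}

\title[Particle approximation of density dependent diffusions]{Particle approximation of density dependent diffusions and of the Shigesada--Kawasaki--Teramoto system}
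\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Keywords: density dependent SDE, cross-diffusion, moderate interaction, heat kernel}}

\begin{abstract}
We derive cross-diffusion systems from $N$ Brownian particles whose diffusion coefficients depend on the density measured at a small range $\eps$. Under a spectral condition, smooth solutions are approximated uniformly, with an explicit rate, as soon as $N\eps^d\gg|\log\eps|^3$. This range is optimal up to the logarithm. The result applies to the Shigesada--Kawasaki--Teramoto system with any number of species and without any smallness assumption. Under detailed balance we also derive global weak solutions of this system, for all data of finite entropy, when $N\eps^{d+2}$ is bounded below.
\end{abstract}

\maketitle

\section{Introduction}

We study the particle approximation of the following system of density dependent stochastic differential equations on the torus $\T^d=\R^d/\Z^d$: for $k=1,\dots,n$,
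\begin{equation}\label{SDE}
\dif\bar X^k_t=b^k\big(t,\bar X^k_t,u_t(\bar X^k_t)\big)\dif t+\sqrt{2a^k\big(t,\bar X^k_t,u_t(\bar X^k_t)\big)}\,\dif W^k_t .
\end{equation}
Here $u_t=(u^1_t,\dots,u^n_t)$, where $u^k_t$ is the density of $\bar X^k_t$, and $a^k>0$ and $b^k\in\R^d$ are smooth functions on $[0,\infty)\times\T^d\times[0,\infty)^n$. We abbreviate $a^k(t,x,v_t(x))$ to $a^k(v)$, and likewise for $b^k$. The Fokker--Planck equations of \eqref{SDE} form the cross-diffusion system
\begin{equation}\label{PDE}
\p_tu^k=\Delta\big(a^k(u)u^k\big)-\dv\big(b^k(u)u^k\big),\qquad k=1,\dots,n.
\end{equation}
The main example is the conservative population model of Shigesada, Kawasaki and Teramoto \cite{SKT} (abbreviated as SKT):
\begin{equation}\label{SKT}
a^k(u)=c_{k0}+\sum_{l=1}^nc_{kl}u^l,\qquad b^k=0,\qquad c_{k0}>0,\ \ c_{kl}\ge0.
\end{equation}

\begin{definition}\label{Def}
Let $u^1_0,\dots,u^n_0$ be probability densities. A curve $\mu\in C([0,T];\cP(\T^d)^n)$ is a weak solution of \eqref{PDE} with initial value $u_0$ if
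\begin{enumerate}[(i)]
\item $\mu_t$ has a density $u_t$ for a.e.\ $t$, and $a^k(u)u^k$, $b^k(u)u^k$ are integrable on $(0,T)\times\T^d$;
\item for all $k$, $t\in[0,T]$ and $\varphi\in C^\infty(\T^d)$,
$$
\la\mu^k_t,\varphi\ra=\la u^k_0,\varphi\ra+\int_0^t\big\la u^k_s,\,a^k(u_s)\Delta\varphi+b^k(u_s)\cdot\nabla\varphi\big\ra\dif s.
$$
\end{enumerate}
\end{definition}

To define the particle system, fix an even function $0\le K\in C_c^\infty(\R^d)$ with $\int K=1$. Let $K_\eps$ be the periodization of $\eps^{-d}K(\cdot/\eps)$, where $\eps=\eps_N\to0$. Species $k$ consists of $N_k$ particles, with $\min_kN_k=N$. They solve
\begin{equation}\label{PS}
\dif X^{k,i}_t=b^k(\rho^N_t)(X^{k,i}_t)\dif t+\sqrt{2a^k(\rho^N_t)(X^{k,i}_t)}\,\dif W^{k,i}_t,
\end{equation}
where
$$
\mu^{N,k}_t:=\frac1{N_k}\sum_{i=1}^{N_k}\delta_{X^{k,i}_t},\qquad\rho^N_t:=\big(K_\eps*\mu^{N,1}_t,\dots,K_\eps*\mu^{N,n}_t\big).
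$$
The Brownian motions and the initial positions are all independent, and $X^{k,i}_0$ has density $u^k_0$. For fixed $N$, \eqref{PS} is an elliptic SDE with smooth coefficients on a torus, so it has a unique strong solution.

Let $I_K\subset[-1,1]$ be the closure of the range of $\hat K(\xi):=\int\e^{-2\pi{\rm i}\xi\cdot x}K(x)\dif x$. Given a solution $u$ of \eqref{PDE}, define $n\times n$ matrices depending on $(t,x)$ by
$$
A^0:=\diag\big(a^k(u)\big),\qquad A^1_{kl}:=u^k\,(\p_{u^l}a^k)(u).
$$
We shall use the following condition.
\begin{enumerate}
\item[{\bf(S)}] For all $(t,x)\in[0,T]\times\T^d$ and $\theta\in I_K$, the eigenvalues of $A^0(t,x)+\theta A^1(t,x)$ have positive real parts.
\end{enumerate}
For $\theta=1$ this is the parabolicity of \eqref{PDE}. The other values of $\theta$ exclude unstable modes with wavelength of order $\eps$. Our first result is the following.

\begin{theorem}\label{Main1}
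Let $u$ be a smooth nonnegative solution of \eqref{PDE} on $[0,T]\times\T^d$ satisfying {\bf(S)}. Assume that
\begin{equation}\label{range}
N\eps^d/|\log\eps|^3\to\infty,\qquad\text{and put}\quad r_N:=\eps^2+\sqrt{\frac{|\log\eps|}{N\eps^d}}.
\end{equation}
{\bf(Densities)} For every $L>0$ there is a $C>0$ such that for all large $N$,
\begin{equation}\label{dens}
\P\Big(\sup_{t\le T}\|\rho^N_t-u_t\|_\infty>Cr_N\Big)\le\eps^L.
\end{equation}
{\bf(Trajectories)} Let $\bar X^{k,i}$ solve \eqref{SDE} with the noise $W^{k,i}$ and the initial value $X^{k,i}_0$. There is a $C>0$ such that for all large $N$,
\begin{equation}\label{traj}
\max_{k,i}\E\sup_{t\le T}{\rm dist}\big(X^{k,i}_t,\bar X^{k,i}_t\big)^2\le Cr_N^2.
\end{equation}
\end{theorem}

\begin{remark}
Condition \eqref{range} allows $\eps=N^{-\beta/d}$ for every $\beta\in(0,1)$. It is optimal for \eqref{dens} up to the logarithm. Indeed, if $N_k=N$ and $N\eps^d$ stays bounded, then for each $x$ we have $K_\eps*\mu^{N,k}_0(x)=0$ with probability bounded away from zero. The rate $r_N$ is that of a kernel density estimator built from independent samples.
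\end{remark}

Condition {\bf(S)} is automatic in the two cases of main interest.

\begin{corollary}\label{Cor}
Assume \eqref{range}. Then \eqref{dens} and \eqref{traj} hold for every smooth nonnegative solution of \eqref{PDE} in each of the following cases:
\begin{enumerate}[(i)]
\item the SKT system \eqref{SKT}, with arbitrary $d$, $n$, $c_{kl}$ and $K$;
\item $n=1$, $\p_u(ua)>0$ and $\hat K\ge0$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) If all $u^k>0$, conjugation by $\diag(u^k)$ turns $A^0+\theta A^1$ into $\diag(a^k(u))+\theta(c_{kl}u^l)_{kl}$. Since $|\theta|\le1$, Gershgorin's theorem shows that the real parts of the eigenvalues are at least $\min_kc_{k0}$. By continuity this persists when some $u^k$ vanish.

(ii) Here $A^0+\theta A^1=(1-\theta)a+\theta\,\p_u(ua)$ with $\theta\in[0,1]$.
\end{proof}

For large data, smooth solutions of the SKT system are known in general only locally in time \cite{Am}. Global weak solutions exist under the detailed balance condition
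\begin{equation}\label{DB}
\pi_kc_{kl}=\pi_lc_{lk}\quad\text{for some }\pi_1,\dots,\pi_n>0\text{ and all }k,l\ge1;
\end{equation}
see \cite{CJ,CDJ}. This condition holds for any two species with $c_{12}c_{21}>0$. We normalize $\min_k\pi_k=1$. Our second result derives such solutions from \eqref{PS}.

\begin{theorem}\label{Main2}
Assume \eqref{SKT} and \eqref{DB}, and let $\int u^k_0\log u^k_0<\infty$ for all $k$. Let $N_k=\lceil\pi_kN\rceil$ and $K=V*V$, where $0\le V\in C_c^\infty(\R^d)$ is even and $\int V=1$. Suppose that
\begin{equation}\label{range2}
\inf_NN\eps^{d+2}>0.
\end{equation}
Then for every $T>0$ the laws of $\mu^N$ are tight in $C([0,T];\cP(\T^d)^n)$. Every limit point is concentrated on weak solutions of \eqref{PDE} with initial value $u_0$, and satisfies
\begin{equation}\label{reg}
\E\int_0^T\!\!\int_{\T^d}\Big(\sum_k\big|\nabla\sqrt{u^k}\big|^2+\sum_{k,l}c_{kl}\big|\nabla\sqrt{u^ku^l}\big|^2\Big)\dif x\dif t<\infty.
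\end{equation}
\end{theorem}

\begin{remark}
The choice of $N_k$ makes the interaction between two individuals symmetric, up to rounding. It does not restrict the limit system, but our proof needs it. We do not know whether Theorem \ref{Main2} holds in the whole range \eqref{range}. Births and deaths are not treated in this paper.
\end{remark}

Moderately interacting particles were introduced by Oelschl\"ager \cite{Oe}, for a constant diffusion coefficient and $N\eps^{d+2}\to\infty$. For constant diffusion, mild formulations of the mollified empirical measure give uniform convergence and rates; see \cite{FLO,KOS}. Jourdain and M\'el\'eard \cite{JM} let the diffusion coefficient depend on the density. The Lipschitz constant of the coefficients is then a negative power of $\eps$, and the coupling argument requires $1/\eps$ to be at most a power of $\log N$. The same restriction appears in the recent work \cite{Mu}.

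Fontbona and M\'el\'eard \cite{FM} obtained a nonlocal SKT system from particles with fixed $\eps$, and raised the problem of reaching the local system. At the level of PDEs, the limit $\eps\to0$ was carried out by Moussa \cite{Mo} in the triangular case, and by Dietert and Moussa \cite{DM} for nonlocal systems that retain the entropy structure. Chen, Daus, Holzinger and J\"ungel \cite{CDHJ} proved a joint limit $N\to\infty$, $\eps\to0$, for logarithmic ranges and small smooth data. For random walks on a lattice there are an iterated limit \cite{DDD} and quantitative joint limits \cite{BMM,BBM}. The latter reach small ranges, but concern two species and solutions satisfying a smallness condition.

To our knowledge, Theorem \ref{Main1} is the first derivation of the SKT system from \eqref{PS} with an algebraic range, and it needs neither smallness nor an entropy. Theorem \ref{Main2} appears to be the first derivation of its global weak solutions with an explicit relation between $N$ and $\eps$.

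Our method shares an ingredient with that of Hao, R\"ockner and Zhang \cite{HRZ}, who solved \eqref{SDE} on $\R^d$ with $n=1$, constant $a$ and bounded $b$ by an Euler scheme. They freeze the density in the coefficient and use Duhamel's formula, with heat kernel bounds that do not depend on the discretization. The approximate densities then converge locally uniformly, which is what a pointwise nonlinearity requires. Like them, we use Duhamel's formula with uniform kernel bounds, here for the discretization by particles.

Two further ingredients are needed when the density enters the diffusion coefficient. First, the perturbation has the same order as the Laplacian. We therefore freeze the whole linearized operator, including the convolution with $K_\eps$, at the point of evaluation, as in Levi's parametrix method. Second, the remainder is a product of a function and a measure. We estimate it in a norm adapted to the scale $\eps$, and only a logarithm is lost.

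For Theorem \ref{Main2} we use a compactness argument, with the uniform regularity supplied by the Fisher information of the joint law, as in \cite{FHM}. The completion of the square is that of \cite{CJ,CDJ,DM}. The new step is Lemma \ref{Fisher}, which transfers this information to the mollified empirical measure without loss in the constant.

Section 2 contains the heat kernel bounds and the Duhamel formula. Theorem \ref{Main1} is proved in Section 3 and Theorem \ref{Main2} in Section 4.

We write $A\lesssim B$ if $A\le CB$ with $C$ independent of $N$ and $\eps$. The constants $C,c>0$ may vary from line to line. We assume $\eps\le1/\e$, drop the index $N$ from $\mu^N$ and $\rho^N$, and write $|y|$ for the distance from $y\in\T^d$ to $0$.

\section{Heat kernel of the frozen system}

In this section and the next, the assumptions of Theorem \ref{Main1} are in force. Fix $(t,x)\in[0,T]\times\T^d$ and define the constant coefficient operator
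$$
\cA f:=A^0(t,x)f+A^1(t,x)\,K_\eps*f,\qquad f:\T^d\to\R^n.
$$
The semigroup $S_r:=\e^{r\Delta\cA}$ is the Fourier multiplier with symbol
$$
s_r(\xi):=\e^{-rG(\xi)},\qquad G(\xi):=4\pi^2|\xi|^2\big(A^0(t,x)+\hat K(\eps\xi)A^1(t,x)\big).
$$
We denote its matrix valued kernel by $S_r(y)$.

\begin{lemma}\label{Heat}
Uniformly in $(t,x)$, $\eps$ and $r>0$, we have $|s_r(\xi)|\lesssim\e^{-cr|\xi|^2}$ and
\begin{equation}\label{HK}
\int_{\T^d}|\nabla^jS_r(y)|\,|y|^\beta\dif y\lesssim r^{-(j-\beta)/2},\qquad j\in\{1,2\},\ \ \beta\in\{0,\tfrac12\}.
\end{equation}
\end{lemma}

\begin{proof}
The matrices in {\bf(S)} form a compact set, so their spectra lie in a fixed compact subset of $\{{\rm Re}\,z>0\}$. Cauchy's formula along a common contour gives $|\e^{-rA}|\lesssim\e^{-cr}$ for all of them. This is the first bound.

Since $\hat K$ is a Schwartz function, $|\p^\alpha G(\xi)|\lesssim|\xi|^{2-|\alpha|}$ for $\xi\in\R^d\setminus\{0\}$, uniformly in $\eps$. Repeated use of
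$$
\p_{\xi_i}\e^{-rG}=-\int_0^r\e^{-(r-s)G}\,(\p_{\xi_i}G)\,\e^{-sG}\dif s
$$
gives, with a smaller $c$,
$$
|\p^\alpha s_r(\xi)|\lesssim|\xi|^{-|\alpha|}\e^{-cr|\xi|^2},\qquad|\alpha|\le d+1.
$$
Choose a smooth $\chi$ supported in $\{1/2\le|\xi|\le2\}$ with $\sum_R\chi(\xi/R)=1$ for $|\xi|\ge1$, where $R$ runs over $1,2,4,\dots$. After $d+1$ integrations by parts, the inverse Fourier transform on $\R^d$ of $(2\pi{\rm i}\xi)^{\otimes j}s_r(\xi)\chi(\xi/R)$ is bounded by
$$
CR^{d+j}\e^{-crR^2}(1+R|y|)^{-d-1}.
$$
By Poisson summation, $\nabla^jS_r$ is the sum over $R$ of the periodizations of these functions. Hence the left side of \eqref{HK} is at most $C\sum_RR^{j-\beta}\e^{-crR^2}\lesssim r^{-(j-\beta)/2}$.
\end{proof}

Next we introduce the norm in which measures are compared. Let
$$
m:=d+2,\qquad\Lambda:=(1-\eps^2\Delta)^{-m},\qquad[q]_\eps:=\sum_{j=1}^{2m}\eps^j\|\nabla^jq\|_\infty.
$$
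The kernel of $\Lambda$ is the periodization of $\eps^{-d}J(\cdot/\eps)$, where $J$ is the Bessel kernel of order $2m$. It is standard that $J$ is continuous and positive, that $\int J=1$, and that the derivatives of $J$ of order at most $2m-1$ are integrable. We also have
\begin{equation}\label{sum}
\sum_{\xi\in\Z^d}|\xi|^j(1+\eps^2|\xi|^2)^{-m}\lesssim\eps^{-d-j},\qquad j=0,1,2.
\end{equation}

\begin{lemma}\label{Norm}
Let $\eta$ be a finite signed measure and $\nu$ a finite nonnegative measure on $\T^d$.
\begin{enumerate}[(i)]
\item For $0\le j\le2m$, $\ \eps^j\|\nabla^jK_\eps*\eta\|_\infty\lesssim\|\Lambda\eta\|_\infty$.
\item For smooth $q$, $\ \|\Lambda(q\eta)-q\Lambda\eta\|_\infty\lesssim[q]_\eps\|\Lambda\eta\|_\infty$.
\item For $\psi\in H^d(\T^d)$, $\ \la\nu,\psi^2\ra\lesssim\|\Lambda\nu\|_\infty\sum_{\xi}(1+\eps^2|\xi|^2)^d|\hat\psi(\xi)|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
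Put $\zeta=\Lambda\eta$. For (i), write $K_\eps*\eta=(\Lambda^{-1}K_\eps)*\zeta$ and note that $\eps^j\|\nabla^j\Lambda^{-1}K_\eps\|_1\lesssim1$.

(ii) In the sense of distributions,
$$
q\,\p^\alpha\zeta=\sum_{\beta\le\alpha}(-1)^{|\beta|}\binom\alpha\beta\p^{\alpha-\beta}\big(\zeta\,\p^\beta q\big).
$$
Applying this to each term of the differential operator $\Lambda^{-1}$, we get
$$
q\eta=\Lambda^{-1}(q\zeta)+\sum_{|\alpha|\le2m-1}(\eps\p)^\alpha(q_\alpha\zeta),\qquad\|q_\alpha\|_\infty\lesssim[q]_\eps.
$$
The operators $\Lambda(\eps\p)^\alpha$ with $|\alpha|\le2m-1$ are bounded on $L^\infty$ uniformly in $\eps$, and (ii) follows.

(iii) Divide $\T^d$ into equal cubes $Q$ with side comparable to $\eps$. Since $J$ is bounded below on compact sets, $\nu(Q)\lesssim\eps^d\|\Lambda\nu\|_\infty$. The rescaled Sobolev inequality gives
$$
\sup_Q\psi^2\lesssim\eps^{-d}\sum_{j\le d}\eps^{2j}\int_Q|\nabla^j\psi|^2.
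$$
Multiply these two bounds and sum over $Q$.
\end{proof}

From now on,
$$
\eta_s:=\mu_s-u_s,\qquad\zeta_s:=\Lambda\eta_s,\qquad u^\eps_s:=K_\eps*u_s,
$$
so that $\rho=u^\eps+K_\eps*\eta$. Define
\begin{align*}
D^k&:=a^k(\rho)\eta^k+\big(a^k(\rho)-a^k(u^\eps)\big)u^k,\\
B^k&:=b^k(\rho)\eta^k+\big(b^k(\rho)-b^k(u^\eps)\big)u^k,\\
f^k&:=\Delta\big[\big(a^k(u^\eps)-a^k(u)\big)u^k\big]-\dv\big[\big(b^k(u^\eps)-b^k(u)\big)u^k\big].
\end{align*}
Since $K$ is even and $u$ is smooth, $u^\eps-u$ and $f$ are $O(\eps^2)$ in every $C^j(\T^d)$, uniformly in time. Let $\phi^l_s(y)\in\R^n$ be the $l$-th column of the kernel of $S_{t-s}\Lambda$, evaluated at $x-y$.

\begin{lemma}[Duhamel formula]\label{Duh}
For each $(t,x)$, almost surely,
\begin{equation}\label{DF}
\begin{split}
\zeta_t(x)={}&S_t\zeta_0(x)+M(t,x)\\
&+\int_0^tS_{t-s}\big[\Delta(\Lambda D_s-\cA\zeta_s)-\dv\Lambda B_s+\Lambda f_s\big](x)\,\dif s,
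\end{split}
\end{equation}
where $S$ and $\cA$ are frozen at $(t,x)$, and
$$
M(t,x):=\sum_l\frac1{N_l}\sum_i\int_0^t\big(\sqrt{2a^l(\rho_s)}\,\nabla\phi^l_s\big)(X^{l,i}_s)\,\dif W^{l,i}_s.
$$
\end{lemma}

\begin{proof}
By Lemma \ref{Heat} and \eqref{sum}, $\phi^l\in C^{1,2}([0,t]\times\T^d)$. Apply It\^o's formula to $\sum_l\la\mu^l_s,\phi^l_s\ra$ and subtract the corresponding identity for $u$. We have
$$
\sum_l\la\eta^l_s,\phi^l_s\ra=S_{t-s}\zeta_s(x),\qquad\sum_l\la\eta^l_s,\p_s\phi^l_s\ra=-S_{t-s}\Delta\cA\zeta_s(x),
$$
and
$$
\Delta\big(a^l(\rho)\mu^l-a^l(u)u^l\big)-\dv\big(b^l(\rho)\mu^l-b^l(u)u^l\big)=\Delta D^l-\dv B^l+f^l.
$$
Together these give \eqref{DF}.
\end{proof}

\section{Proof of Theorem \ref{Main1}}

We first show that $\Lambda D$ is linear in $\zeta$ up to a small remainder.

\begin{lemma}\label{Lin}
If $\|\zeta_s\|_\infty\le1$, then $\|\rho_s\|_\infty+\|\Lambda\mu_s\|_\infty\lesssim1$, $\|\Lambda B_s\|_\infty\lesssim\|\zeta_s\|_\infty$, and
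$$
\Lambda D_s=A^0(s,\cdot)\zeta_s+A^1(s,\cdot)\,K_\eps*\zeta_s+R_s,\qquad\|R_s\|_\infty\lesssim(\eps+\|\zeta_s\|_\infty)\|\zeta_s\|_\infty.
$$
\end{lemma}

\begin{proof}
We omit $s$ and put $z=\|\zeta\|_\infty$ and $e=K_\eps*\eta$. Lemma \ref{Norm}(i) gives $\|e\|_\infty+[e]_\eps\lesssim z$. Thus $\rho$ is bounded, and so is $\Lambda\mu=\zeta+\Lambda u$. Moreover, $\|\rho-u\|_\infty+[\rho]_\eps\lesssim\eps+z$. By the chain rule,
$$
\|a^k(\rho)-a^k(u)\|_\infty+[a^k(\rho)]_\eps\lesssim\eps+z.
$$
Hence, by Lemma \ref{Norm}(ii),
$$
\Lambda\big(a^k(\rho)\eta^k\big)=a^k(u)\zeta^k+O\big((\eps+z)z\big)\quad\text{in }L^\infty.
$$
Taylor's formula gives
$$
\big(a^k(\rho)-a^k(u^\eps)\big)u^k=(A^1e)^k+O\big((\eps+z)z\big).
$$
Since $\Lambda e=K_\eps*\zeta$ and $[A^1]_\eps\lesssim\eps$, Lemma \ref{Norm}(ii) also gives $\Lambda(A^1e)=A^1K_\eps*\zeta+O(\eps z)$. As $\Lambda$ is a contraction on $L^\infty$, the formula for $\Lambda D$ follows.

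Finally, the bound for $\Lambda B$ follows from Lemma \ref{Norm}(ii), because $\|b^k(\rho)\|_\infty+[b^k(\rho)]_\eps\lesssim1$ and $\|b^k(\rho)-b^k(u^\eps)\|_\infty\lesssim z$.
\end{proof}

Put
$$
\ell:=|\log\eps|,\qquad\vartheta:=(r_N/\ell)^{1/2},\qquad h:=\eps^{2d+8}.
$$
By \eqref{range} we have $\ell r_N\to0$. Therefore
\begin{equation}\label{small}
\ell(\eps+\vartheta)\to0,\qquad r_N/\vartheta\to0.
\end{equation}
We take $N$ so large that $\vartheta\le1$. The process $\|\zeta_t\|_\infty$ is continuous, and we define
$$
\tau:=\inf\{t\ge0:\|\zeta_t\|_\infty\ge\vartheta\}\wedge T.
$$
Let $\mathcal G$ be the product of $h\Z\cap[0,T]$ with an $h$-net of $\T^d$, chosen so that $\#\mathcal G\lesssim h^{-d-1}$.

\begin{lemma}\label{Good}
For every $L>0$ there is a $C_L$ such that for all large $N$ the following hold with probability at least $1-\eps^L$.
\begin{enumerate}[(i)]
\item $|S_t\zeta_0(x)|+|M(t,x)|\le C_Lr_N$ for all $(t,x)\in\mathcal G$ with $t\le\tau$.
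\item $|\zeta_{t'}(x')-\zeta_t(x)|\le C_L\eps^2$ whenever $(t,x)\in\mathcal G$, $t\le t'\le(t+h)\wedge\tau$ and $|x'-x|\le h$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix $(t,x)\in\mathcal G$. On $\{t\le\tau\}$, $M(t,x)$ coincides with the same stochastic integral stopped at $\tau$. By Lemmas \ref{Lin}, \ref{Norm}(iii) and \ref{Heat}, the quadratic variation of the stopped integral is at most
\begin{align*}
\frac CN\sum_l\int_0^{t\wedge\tau}\la\mu^l_s,|\nabla\phi^l_s|^2\ra\dif s
&\lesssim\frac1N\sum_{\xi\in\Z^d}(1+\eps^2|\xi|^2)^{d-2m}\int_0^t|\xi|^2\e^{-cr|\xi|^2}\dif r\\
&\lesssim\frac1{N\eps^d}.
\end{align*}
The exponential martingale inequality yields, for $R>0$,
$$
\P\big(t\le\tau,\ |M(t,x)|>R(N\eps^d)^{-1/2}\big)\lesssim\e^{-cR^2}.
$$
Next, $S_t\zeta_0(x)=\sum_l\la\mu^l_0-u^l_0,\phi^l_0\ra$ is a sum of independent centered variables. By \eqref{sum}, $\|\phi^l_0\|_\infty+\|\phi^l_0\|_2^2\lesssim\eps^{-d}$. Since $u_0$ is bounded, Bernstein's inequality gives the same tail bound for $S_t\zeta_0(x)$ when $R\le(N\eps^d)^{1/2}$. Take $R$ to be a large multiple of $\sqrt\ell$, which \eqref{range} allows, and sum over $\mathcal G$.

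(ii) By \eqref{sum}, the kernel of $\Lambda$ has Lipschitz constant at most $C\eps^{-d-1}$. Hence the difference in (ii) is at most $C\eps^{-d-1}(h+Y_t)$, where
$$
Y_t:=\sum_k\frac1{N_k}\sum_i\sup_{t\le s\le t+h}\big|X^{k,i}_{s\wedge\tau}-X^{k,i}_{t\wedge\tau}\big|.
$$
Before $\tau$ the coefficients of \eqref{PS} are bounded. The inequalities of Minkowski and Burkholder give $\|Y_t\|_{L^q(\Omega)}\le C_q\sqrt h=C_q\eps^{d+4}$ for every $q\ge2$. Thus $\P(Y_t>\eps^{d+3})\le C_q^q\eps^q$. Take $q$ large and sum over $t\in h\Z\cap[0,T]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main1}]
{\bf(Densities)} We work on the event of Lemma \ref{Good}. Let $(t,x)\in\mathcal G$ with $t\le\tau$, let $s<t$, and write $r=t-s$. We estimate the three terms under the integral in \eqref{DF}.

By Lemma \ref{Heat} and the smoothness of $f$,
$$
|S_r\Lambda f_s(x)|\lesssim\sum_\xi|\hat f_s(\xi)|\lesssim\eps^2.
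$$
By \eqref{HK} and Lemma \ref{Lin},
$$
|S_r\dv\Lambda B_s(x)|\lesssim r^{-1/2}\|\zeta_s\|_\infty.
$$
For the second order term, note that $|A^j(s,y)-A^j(t,x)|\lesssim|x-y|^{1/2}+r$ for $j=0,1$. Lemma \ref{Lin} then gives
$$
|\Lambda D_s-\cA\zeta_s|(y)\lesssim\big(|x-y|^{1/2}+r+\eps+\vartheta\big)\|\zeta_s\|_\infty.
$$
Therefore, by \eqref{HK},
\begin{equation}\label{far}
|S_r\Delta(\Lambda D_s-\cA\zeta_s)(x)|\lesssim\big(r^{-3/4}+(\eps+\vartheta)r^{-1}\big)\|\zeta_s\|_\infty.
\end{equation}
We use \eqref{far} for $r>h$. For $r\le h$ we use that the measures $D_s$ and $\eta_s$ have bounded total variation, and hence bounded Fourier coefficients. By \eqref{sum}, the left side of \eqref{far} is at most $C\eps^{-d-2}$. These values of $r$ thus contribute at most $Ch\eps^{-d-2}\lesssim\eps^2$ to the integral.

Combining these bounds with Lemma \ref{Good}(i), we obtain
\begin{equation}\label{key}
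|\zeta_t(x)|\lesssim r_N+\int_0^t\frac{\|\zeta_s\|_\infty}{(t-s)^{3/4}}\dif s+(\eps+\vartheta)\int_0^{(t-h)^+}\frac{\|\zeta_s\|_\infty}{t-s}\dif s.
\end{equation}
For $\lambda\ge1$ let $\Theta:=\sup_{t\le\tau}\e^{-\lambda t}\|\zeta_t\|_\infty$, which is finite. The two integrals in \eqref{key} are at most $C\lambda^{-1/4}\e^{\lambda t}\Theta$ and $C\ell\e^{\lambda t}\Theta$, respectively. Lemma \ref{Good}(ii) extends the estimate from $\mathcal G$ to all of $[0,\tau]\times\T^d$. Hence
$$
\Theta\le Cr_N+C\big(\lambda^{-1/4}+\ell(\eps+\vartheta)\big)\Theta,
$$
with $C$ independent of $\lambda$ and $N$. Fix $\lambda$ with $C\lambda^{-1/4}\le1/4$. By \eqref{small}, for large $N$ we get
$$
\sup_{t\le\tau}\|\zeta_t\|_\infty\le2C\e^{\lambda T}r_N<\vartheta.
$$
If $\tau<T$, then $\|\zeta_\tau\|_\infty\ge\vartheta$, a contradiction. So $\tau=T$. Lemma \ref{Norm}(i) gives $\|\rho_t-u_t\|_\infty\lesssim\|\zeta_t\|_\infty+\eps^2$, and \eqref{dens} follows.

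\medskip\noindent
{\bf(Trajectories)} With $u$ given, \eqref{SDE} has smooth coefficients. Its solution $\bar X^{k,i}_t$ has density $u^k_t$, by uniqueness for the linear Fokker--Planck equation. Take $C$ from \eqref{dens} with $L=4$, and let
$$
\tau':=\inf\{t\ge0:\|\rho_t-u_t\|_\infty>Cr_N\}\wedge T.
$$
Lift $X^{k,i}$ and $\bar X^{k,i}$ to $\R^d$ with the same starting point. Before $\tau'$, their drifts and their diffusion coefficients differ by at most a constant times $r_N+|X^{k,i}_t-\bar X^{k,i}_t|$. The inequalities of Doob and Gronwall give
$$
\E\sup_{t\le\tau'}|X^{k,i}_t-\bar X^{k,i}_t|^2\lesssim r_N^2.
$$
Since the torus is bounded and $\P(\tau'<T)\le\eps^4\le r_N^2$, we obtain \eqref{traj}.
\end{proof}

\section{Proof of Theorem \ref{Main2}}

We now work under the assumptions of Theorem \ref{Main2}. Let $F_t$ be the joint density of all the particles. It is smooth and positive for $t>0$. We write $\nabla_{k,i}$ for the gradient in the position of particle $(k,i)$, and $\int$ for $\int_{\T^d}\dif x$.

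Fix $\gamma_0\in(0,1]$ with $\gamma_0\sum_{l\ge1}c_{kl}\le c_{k0}/2$ for all $k$. For $\gamma\in(0,\gamma_0]$ and $t>0$, define
\begin{gather*}
U^k:=V_\eps*\mu^k_t,\qquad\bar U^k:=U^k+\gamma,\qquad Z^{k,i}:=(\nabla_{k,i}\log F_t)(X_t),\\
Q^k(x):=\frac1{N_k}\sum_iV_\eps(x-X^{k,i}_t)|Z^{k,i}|^2.
\end{gather*}
In the next two lemmas the constants do not depend on $\gamma$.

\begin{lemma}\label{Fisher}
For every $k$ and every $w\in\{1,\bar U^1,\dots,\bar U^n\}$,
$$
\E\int wQ^k\ge\E\int w\frac{|\nabla U^k|^2}{\bar U^k}-C\Big(1+\frac{\eps^2}\gamma\Big).
$$
\end{lemma}

\begin{proof}
Fix $x$ and put $v=\nabla U^k(x)/\bar U^k(x)$. Let $V_i$, $\nabla V_i$, $\Delta V_i$ be the values of $V_\eps$, $\nabla V_\eps$, $\Delta V_\eps$ at $x-X^{k,i}_t$. We have $|Z^{k,i}|^2\ge2Z^{k,i}\cdot v-|v|^2$. For a smooth vector valued function $Y$ of the positions, integration by parts gives $\E[Y\cdot Z^{k,i}]=-\E[\dv_{k,i}Y]$. Taking $Y=V_iwv$, we find
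\begin{equation}\label{var}
\E[wQ^k]\ge\E\big[w\big(2\nabla U^k\cdot v-U^k|v|^2\big)\big]-\frac2{N_k}\sum_i\E\big[V_i\dv_{k,i}(wv)\big].
\end{equation}
The first integrand on the right satisfies
\begin{equation}\label{slack}
2\nabla U^k\cdot v-U^k|v|^2=\frac{|\nabla U^k|^2}{\bar U^k}+\gamma|v|^2.
\end{equation}
If $w=\bar U^k$, then $\dv_{k,i}(wv)=-\Delta V_i/N_k$. Otherwise $w$ does not depend on $X^{k,i}_t$, and
$$
\dv_{k,i}(wv)=\frac w{N_k\bar U^k}\big(-\Delta V_i+\nabla V_i\cdot v\big).
$$
In both cases, by \eqref{range2},
$$
|\dv_{k,i}(wv)|\lesssim\frac w{\bar U^k}\cdot\frac{\eps^{-d-2}+\eps^{-d-1}|v|}N\lesssim\frac w{\bar U^k}(1+\eps|v|).
$$
Since $N_k^{-1}\sum_iV_i=U^k\le\bar U^k$, the last term of \eqref{var} is bounded in absolute value by
$$
C\,\E[w(1+\eps|v|)]\le\gamma\,\E[w|v|^2]+C(1+\eps^2/\gamma)\,\E w.
$$
The first term here is absorbed by the last term of \eqref{slack}. Now integrate in $x$ and use $\int w\le2$.
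\end{proof}

\begin{lemma}\label{Ent}
We have
\begin{equation}\label{ent}
\E\int_0^T\!\!\int\Big(\sum_k\big|\nabla\sqrt{\bar U^k}\big|^2+\sum_{k,l}c_{kl}\big|\nabla\sqrt{\bar U^k\bar U^l}\big|^2\Big)\dif t\lesssim1+\frac{\eps^2}\gamma.
\end{equation}
\end{lemma}

\begin{proof}
Let $p^{k,i}:=a^k(\rho)(X^{k,i})$, viewed as a function of the positions. Then $\p_tF=\sum_{k,i}\Delta_{k,i}(p^{k,i}F)$. Let $H(t)\ge0$ be the integral of $F_t\log F_t$. For $t>0$,
\begin{equation}\label{dH}
H'(t)=-\sum_{k,i}\E\big[p^{k,i}|Z^{k,i}|^2\big]+\sum_{k,i}\E\big[\Delta_{k,i}p^{k,i}\big].
\end{equation}
For fixed $N$ the last sum is bounded, so $H(t)\le H(0)+C_Nt$ when $F_0$ is smooth and positive. Mollifying $F_0$ and using the convexity and lower semicontinuity of the entropy extends this to our $F_0$. Hence
$$
\limsup_{t\downarrow0}H(t)\le H(0)=\sum_kN_k\int u^k_0\log u^k_0\lesssim N.
$$

Since $K_\eps=V_\eps*V_\eps$ and $V$ is even, the choice of $\gamma_0$ gives
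$$
\frac1{N_k}\sum_ip^{k,i}|Z^{k,i}|^2\ge\int\Big(\frac{c_{k0}}2+\sum_lc_{kl}\bar U^l\Big)Q^k.
$$
The interaction of a particle with itself is constant, so
$$
\frac1{N_k}\sum_i\Delta_{k,i}p^{k,i}=-\sum_lc_{kl}\int\nabla U^k\cdot\nabla U^l-\frac{c_{kk}\Delta K_\eps(0)}{N_k}.
$$
The last term is bounded by \eqref{range2}. Inserting these relations and Lemma \ref{Fisher} into \eqref{dH}, we get
\begin{align*}
H'(t)\le{}&-\sum_kN_k\,\E\int\bigg[\frac{c_{k0}}2\frac{|\nabla U^k|^2}{\bar U^k}+\sum_lc_{kl}\Big(\frac{\bar U^l}{\bar U^k}|\nabla U^k|^2+\nabla U^k\cdot\nabla U^l\Big)\bigg]\\
&+CN(1+\eps^2/\gamma).
\end{align*}
We may replace $N_k$ by $\pi_kN$ in this inequality. Indeed, $0\le N_k-\pi_kN\le1$, and the only terms in the bracket that can be negative satisfy
$$
\Big|\int\nabla U^k\cdot\nabla U^l\Big|\le\|\Delta K_\eps\|_\infty\lesssim\eps^{-d-2}\lesssim N.
$$
Finally, symmetrizing in $(k,l)$ with the help of \eqref{DB},
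$$
\sum_{k,l}\pi_kc_{kl}\Big(\frac{\bar U^l}{\bar U^k}|\nabla U^k|^2+\nabla U^k\cdot\nabla U^l\Big)=2\sum_{k,l}\pi_kc_{kl}\big|\nabla\sqrt{\bar U^k\bar U^l}\big|^2.
$$
Integrate over $(0,T]$, use $H(T)\ge0$, and divide by $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
{\bf(Tightness)} Take $\gamma=\gamma_0$ in \eqref{ent}. We use the Gagliardo--Nirenberg inequality
$$
\|g\|_{2+2/d}^{2+2/d}\lesssim\|\nabla g\|_2^2\|g\|_1^{2/d}+\|g\|_1^{2+2/d}
$$
for $g=\sqrt{\bar U^k\bar U^l}$, which satisfies $\|g\|_1\le2$. We also have $\|\nabla U^k\|_1\lesssim\|\nabla\sqrt{\bar U^k}\|_2$. Hence
\begin{equation}\label{UI}
\E\int_0^T\|\nabla U^k\|_1\dif t+\sum_lc_{kl}\,\E\int_0^T\!\!\int(U^kU^l)^{1+1/d}\dif t\lesssim1.
\end{equation}
For $\varphi\in C^\infty(\T^d)$, It\^o's formula gives
\begin{equation}\label{Ito}
\la\mu^k_t,\varphi\ra=\la\mu^k_0,\varphi\ra+\int_0^t\la\mu^k_s,a^k(\rho_s)\Delta\varphi\ra\dif s+M^{k,\varphi}_t,
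\end{equation}
where $M^{k,\varphi}$ is a martingale. By \eqref{UI}, the process
$$
\la\mu^k_s,a^k(\rho_s)\ra=c_{k0}+\sum_lc_{kl}\int U^k_sU^l_s
$$
is bounded in $L^{1+1/d}(\Omega\times(0,T))$. Consequently $\E\sup_{t\le T}|M^{k,\varphi}_t|^2\lesssim1/N$, and the time integral in \eqref{Ito} has a $\frac1{d+1}$-H\"older norm that is bounded in expectation. So $\la\mu^k,\varphi\ra$ is tight in $C([0,T])$ for each $\varphi$. Since $\cP(\T^d)$ is compact, the laws of $\mu^N$ are tight.

\medskip\noindent
{\bf(Identification)} We restore the index $N$. Along a convergent subsequence, Skorokhod's theorem lets us assume that $\mu^N\to\mu$ almost surely in $C([0,T];\cP(\T^d)^n)$. All the above bounds are preserved, because $U^{N,k}$ and $M^{k,\varphi}$ are functions of $\mu^N$.

Write $L^1$ for $L^1(\Omega\times(0,T)\times\T^d)$. For fixed $\delta>0$, $V_\delta*U^{N,k}\to V_\delta*\mu^k$ pointwise and boundedly, hence in $L^1$. By \eqref{UI},
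$$
\|U^{N,k}-V_\delta*U^{N,k}\|_{L^1}\lesssim\delta\quad\text{uniformly in }N.
$$
Therefore $U^{N,k}$ is a Cauchy sequence in $L^1$. Its limit $u^k_t$ is the density of $\mu^k_t$ for almost every $(\omega,t)$. By \eqref{UI} and Vitali's theorem,
$$
U^{N,k}U^{N,l}\to u^ku^l\quad\text{in }L^1\text{ whenever }c_{kl}>0.
$$
Since $V$ has compact support,
$$
|V_\eps*(\mu^{N,k}\Delta\varphi)-U^{N,k}\Delta\varphi|\lesssim\eps\,U^{N,k}.
$$
It follows that
\begin{align*}
\la\mu^{N,k},(K_\eps*\mu^{N,l})\Delta\varphi\ra&=\int U^{N,l}\,V_\eps*(\mu^{N,k}\Delta\varphi)\\
&=\int U^{N,k}U^{N,l}\Delta\varphi+O(\eps)\int U^{N,k}U^{N,l}.
\end{align*}
Also $\mu^{N,k}_0\to u^k_0$ by the law of large numbers. We can thus pass to the limit in \eqref{Ito}, for rational $t$ and a countable $C^2$-dense set of functions $\varphi$. By continuity, $\mu$ is almost surely a weak solution in the sense of Definition \ref{Def}.

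It remains to prove \eqref{reg}. For fixed $\gamma$, the square roots in \eqref{ent} converge in $L^1$ to $\sqrt{u^k+\gamma}$ and $\sqrt{(u^k+\gamma)(u^l+\gamma)}$, and $\eps^2/\gamma\to0$. By lower semicontinuity, these limits satisfy \eqref{ent} with a right side independent of $\gamma$. Letting $\gamma\to0$ and using lower semicontinuity once more, we obtain \eqref{reg}.
\end{proof}

\end{document}
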